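\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\w{\omega}
\def\cO{\mathcal{O}}
\def\cW{\mathcal{W}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\dg{\rightsquigarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A Markov equation for weighted projective planes]
{Affine lines on degenerations and a Markov equation for weighted projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the degenerations with quotient singularities of every weighted projective plane $\PP(a,b,c)$. They are the planes $\PP(ax^2,by^2,cz^2)$, for explicit solutions of $ax^2+by^2+cz^2=(a+b+c)xyz$, together with certain partial smoothings. For $a=b=c=1$ this is the theorem of Hacking and Prokhorov, of which we obtain a new proof. The main tool is the limit of a partial derivative, which covers the central fiber with affine lines of small degree. It also shows that a weighted projective space of dimension at least three has no non-trivial degeneration with isolated quotient singularities.
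\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the surfaces to which a weighted projective plane can degenerate. The genus formula of Cogolludo-Agust\'in, Mart\'in-Morales and Ortigas-Galindo~\cite{CMO} describes the curves on a fixed plane $\PP^2_\w$. In a family of such curves the ambient plane may degenerate as well, and one needs to know which surfaces with quotient singularities can then appear.

For the ordinary plane the answer is known. After work of B\u{a}descu~\cite{Bad} and Manetti~\cite{Man}, Hacking and Prokhorov~\cite[Corollary~1.2]{HP} proved that the degenerations of $\PP^2$ with quotient singularities are the planes $\PP(x^2,y^2,z^2)$ with
$$x^2+y^2+z^2=3xyz$$
and their partial smoothings. Other smooth general fibers are treated in \cite{HP,Zun,MZ2}. The problem for weighted planes was taken up by Moraga and Z\'u\~niga, using the theory of complements. They showed that there is no non-trivial degeneration for weights outside a set of density zero, and they settled the case of $\PP(1,1,n)$, see \cite[Theorems~1.3 and~1.5]{MZ}.

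Here the problem is solved for all weights. Let $\w=(w_0,w_1,w_2)$ be pairwise coprime, put $|\w|=w_0+w_1+w_2$, and consider the solutions in positive integers of
\begin{equation}\label{eq-markov}
\begin{gathered}
w_0m_0^2+w_1m_1^2+w_2m_2^2=|\w|\,m_0m_1m_2,\\
m_i=1 \ \text{ whenever }\ w_i\nmid |\w|.
\end{gathered}
\end{equation}
Our main result, Theorem~\ref{thm-main}, says that \emph{the degenerations of $\PP^2_\w$ with quotient singularities are exactly the planes $\PP(w_0m_0^2,w_1m_1^2,w_2m_2^2)$ and the surfaces obtained from them by deforming some of the vertices with $m_i>1$ to points of type $A_{w_i-1}$}. In particular, $\PP^2_\w$ has a non-trivial degeneration of this kind if and only if one weight is a proper divisor of the sum of the other two (Corollary~\ref{cor-count}).

Two further results are obtained on the way. Every degeneration with quotient singularities of a toric surface of Picard number one degenerates in turn to a toric surface (Theorem~\ref{thm-toric}). In dimension at least three, a degeneration of a weighted projective space with isolated quotient singularities is isomorphic to that space (Theorem~\ref{thm-rigid}). So degenerations with isolated quotient singularities are now classified in every dimension. We do not classify those with worse singularities, of which there are many~\cite{DLT}.

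Equations of the shape~\eqref{eq-markov} are known to govern mutations of weighted planes~\cite{AK}, and mutations are known to give deformations~\cite{HP,Ilt}. What is new is that there are no other degenerations. To prove this we take the derivative with respect to the variable of largest weight and pass to its limit on the cone over the central fiber $W$. The limit has negative degree, so it is locally nilpotent, and its orbits give curves $F$ with $-K_W\cdot F\leq 3$. This bound determines the singular fibers of the resulting ruling.

Several of the ingredients have a history. Passing to the leading part of a derivation is a standard device of affine geometry~\cite{Fre}, and derivations of negative degree are the basis of Wahl's characterization of $\PP^n$~\cite{Wahl}. Rulings with a section in the exceptional locus were used by Manetti~\cite{Man} and studied in general by Daigle and Russell~\cite{DR}. The construction in \S\ref{sec-toric} is close to the slides of~\cite{Zun}.

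Notation and standard facts are collected in \S\ref{sec-prelim}. The local part of the argument is in \S\ref{sec-milnor}, the global part in \S\ref{sec-lines}, and the classification in \S\ref{sec-markov}.

\section{Preliminaries}\label{sec-prelim}

We work over $\CC$. The topological Euler characteristic is denoted by $\chi$, and the group of $r$-th roots of unity by $\mu_r$. By convention $A_0$ is a smooth point.

\subsection{Weighted projective spaces}\label{sec-wps}

Let $\PP^n_\w=\Proj\CC[x_0,\dots,x_n]$ with $\deg x_i=w_i$, and $|\w|=\sum w_i$. We always assume that $n\geq2$ and that no $n$ of the weights have a common factor. Then $\cO(1)$ generates the class group and $\cO(-K)=\cO(|\w|)$, see~\cite{Dol}. The Euler sequence gives
\begin{equation}\label{eq-T}
H^1(\PP^n_\w,T)=H^2(\PP^n_\w,T)=0.
\end{equation}
For $n=2$ and $\{i,j,k\}=\{0,1,2\}$, the $i$-th vertex has type $\frac1{w_i}(w_j,w_k)$. It is of type $A_{w_i-1}$ if and only if $w_i$ divides $|\w|$.

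A projective toric surface of Picard number one is the quotient of a weighted projective plane by a finite subgroup of the torus. If the local groups at its three vertices have orders $r_0,r_1,r_2$, then
\begin{equation}\label{eq-K2}
K^2=\frac{(r_0+r_1+r_2)^2}{r_0r_1r_2}.
\end{equation}
If moreover the $r_i$ are coprime, the surface is $\PP(r_0,r_1,r_2)$.

A \emph{log del Pezzo surface} is a normal projective surface with quotient singularities and ample $-K$. It is rational, and $\chi=2+\rho$, where $\rho$ is its Picard number, also called its \emph{rank}.

\subsection{$\QQ$-Gorenstein deformations}\label{sec-qg}

A quotient surface singularity $V$ of index $r$ is a quotient $\widetilde V/\mu_r$, where $\widetilde V$ is smooth or Du Val. The action is free outside the origin and is faithful on a semi-invariant generator of the dualizing sheaf. The $\QQ$-Gorenstein deformations of $V$ are the quotients of the equivariant deformations of $\widetilde V$. Over a smooth curve they are the deformations whose total space is $\QQ$-Gorenstein, see \cite[\S3]{KSB} and \cite[\S3]{Hac}.

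\begin{prop}[{\cite[Proposition~3.10]{KSB}, \cite{HP}}]\label{prop-T}
A quotient surface singularity of index $m>1$ with a $\QQ$-Gorenstein smoothing has the form
$$\tfrac{1}{nm^2}(1,nmq-1)=\{xy=z^{nm}\}/\mu_m,\qquad \gcd(q,m)=1,$$
where $\mu_m$ acts with weights $(1,-1,q)$. Its versal $\QQ$-Gorenstein deformation is $\{xy=p(z^m)\}/\mu_m$, where $p$ runs over the monic polynomials of degree $n$.
\end{prop}

We say that such a point has \emph{type $T(n,m)$}. For $s\neq0$ the surface
\begin{equation}\label{eq-red}
\{xy=(z^m-s)^n\}/\mu_m
\end{equation}
has a point of type $A_{n-1}$ and is smooth elsewhere.

By~\eqref{eq-T}, the versal $\QQ$-Gorenstein deformation space of a weighted projective plane is the product of those of its vertices. In particular its small locally trivial deformations are trivial.

\subsection{Degenerations}\label{sec-deg}

\begin{dfn}
A normal projective variety $W$ is a \emph{degeneration} of $X$, written $X\dg W$, if there is a flat projective family $\cW\to B$ over a smooth algebraic curve whose fiber over a point $0\in B$ is $W$ and whose other fibers are isomorphic to $X$. The degeneration is \emph{trivial} if $W\cong X$.
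\end{dfn}

We denote by $\cO$ the local ring of $B$ at $0$, by $t$ a uniformizer and by $\Bbbk$ the fraction field. After a finite base change and after shrinking $B$, the family is a product over $B\setminus\{0\}$, and we assume this from now on.

In all our cases $X$ is a weighted projective space or a log del Pezzo surface of rank one. Its class group then has rank one, and $W$ is a principal prime divisor. So, near $W$, every Weil divisor on $\cW$ is $\QQ$-linearly equivalent to a rational multiple of a relatively ample divisor. In particular $K_\cW$ is $\QQ$-Cartier and $-K_W$ is ample.

\section{Milnor fibers of $\QQ$-Gorenstein deformations}\label{sec-milnor}

In this section we compare the singular points of a surface of rank one with those of its degenerations. The \emph{Milnor fiber} $M$ of a one-parameter deformation of an isolated singularity is the intersection of a nearby fiber with a small ball. It may be singular.

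\begin{lemma}\label{lemma-local}
The Milnor fiber $M$ of a $\QQ$-Gorenstein deformation of a quotient surface singularity $V$ satisfies $\chi(M)\geq1$. If $\chi(M)=1$, then either the deformation is trivial, or $V$ has type $T(n,m)$ and the deformation is induced from~\eqref{eq-red}.
\end{lemma}

\begin{proof}
Write $M=\widetilde M/\mu_r$, where $\widetilde M$ is the Milnor fiber of the deformation of $\widetilde V$. Since $\widetilde M$ has the homotopy type of a bouquet of $2$-spheres, $\chi(M)\geq1$.

Assume $\chi(M)=1$. If $\widetilde V$ is smooth the deformation is trivial. Otherwise $\widetilde V=\{f=0\}\subset\CC^3$, the group acts diagonally on $x,y,z$ with weights $(a,b,c)$, and the deformation is given by a semi-invariant equation.

Suppose first that $\mu_r$ has a fixed point on $\widetilde M$, as it does when $r=1$. Every $g\neq1$ has finitely many fixed points, so
$$r=r\chi(M)=\chi(\widetilde M)+\sum_{g\neq1}\chi(\widetilde M^g)\geq\chi(\widetilde M)+r-1.$$
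Thus $\chi(\widetilde M)=1$, that is, the Milnor numbers of the singular points of $\widetilde M$ add up to that of $\widetilde V$. For a Du Val singularity this happens only at the origin of the versal base. Hence the deformation is equivariantly trivial.

Suppose now that there is no fixed point. Then $f$ is invariant, since otherwise the origin would lie on every fiber. It follows that $a+b+c$ is prime to $r$. We claim that $a$, $b$ and $c$ are prime to $r$.

Assume that a prime $\ell$ divides $r$ and one of the weights, say $a$. As $\mu_\ell$ acts freely on $\widetilde V\setminus\{0\}$, it divides neither $b$ nor $c$. It does not divide $b+c$ either. So $\ell$ is odd, and $x^2$ is the only quadratic monomial invariant under $\mu_\ell$. Therefore the quadratic part of $f$ is a non-zero multiple of $x^2$, and $r\mid 2a$. If $r$ were even, the three weights would be odd by what we have just seen. Then $f$ would have no cubic terms and would not be Du Val. Hence $r\mid a$, and the $x$-axis is fixed by $\mu_r$. This axis meets $\widetilde M$, a contradiction.

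By the claim, $\{f=t\}/\mu_r$ is a $\QQ$-Gorenstein smoothing of $V$. By Proposition~\ref{prop-T}, $V$ has type $T(n,m)$ and $M=\{xy=p(z^m)\}/\mu_m$. Here $p(0)\neq0$, because there is no fixed point. Projection to $z^m$ shows that $\chi(M)$ is the number of distinct roots of $p$. So $p$ has a single root.
\end{proof}

\begin{prop}\label{prop-local}
Let $X$ be a log del Pezzo surface of rank one and let $X\dg W$, where $W$ has quotient singularities. Then $W$ is a log del Pezzo surface of rank one. At every point of $W$ the family is either trivial or induced from~\eqref{eq-red}. In particular, if the singularities of $X$ are cyclic, so are those of $W$.
\end{prop}

\begin{proof}
The surface $W$ is log del Pezzo by \S\ref{sec-deg}. If $M_P$ is the Milnor fiber at a singular point $P$ of $W$, then
$$3=\chi(X)=2+\rho(W)+\sum_P\big(\chi(M_P)-1\big).$$
So $\rho(W)=1$ and $\chi(M_P)=1$ for all $P$, and Lemma~\ref{lemma-local} applies.
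\end{proof}

\section{Affine lines on a degeneration}\label{sec-lines}

\subsection{The limit of a partial derivative}\label{sec-limit}

Let $\PP^n_\w\dg W$ be any degeneration, and order the weights so that $w_0$ is the largest. Fix a Laurent monomial $h$ of degree one in the $x_i$, and let $\cH$ be the closure in $\cW$ of its divisor. Put
$$\cA_k=\{g\in\Bbbk[x_0,\dots,x_n]_k \mid \ord_W(g/h^k)\geq0\},\qquad \cA=\bigoplus_{k\geq0}\cA_k .$$
This is the ring of sections of $\cH$ over $\cO$. Since $\cH$ is $\QQ$-Cartier and relatively ample, $\cA$ is a finitely generated $\cO$-algebra. The ring $A=\cA/t\cA$ is a graded domain with $\Proj A=W$, and it has the Hilbert series of $\CC[x_0,\dots,x_n]$. We write $H=\cH|_W$, so that $-K_W\sim|\w|H$.

\begin{lemma}\label{lemma-lnd}
The ring $A$ has a non-zero derivation $\xi$ of degree $-w_0$. For $g\in A_k$, the series $\exp(s\xi)g$ is a polynomial in $s$ of degree $\theta(g)\leq k/w_0$.
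\end{lemma}

\begin{proof}
As $\cA$ is finitely generated, there is a least integer $\nu$ such that $t^\nu\partial/\partial x_0$ maps $\cA$ to itself. By minimality its image is not contained in $t\cA$, so it induces a non-zero derivation $\xi$ of $A$. Finally, $\xi^jg$ has degree $k-jw_0$ and so vanishes for $j>k/w_0$.
\end{proof}

Thus $\xi$ defines an action of $(\CC,+)$ on $\Spec A$. Together with the grading it gives an action of $\CC^*\ltimes\CC$.

\begin{thm}\label{thm-rigid}
Let $\PP^n_\w\dg W$. If the family is analytically trivial near every point of $W$, then $W\cong\PP^n_\w$. This is the case if $n\geq3$ and $W$ has isolated quotient singularities.
\end{thm}

\begin{proof}
Locally $\cW$ is the product of a germ $\CC^n/G$ with a disc, and $\cO(\cH)$ is given by a character of $G$. Hence $\Spec\cA$ is also locally a product away from the vertex. Comparing with the general fiber, we find that $\Spec A\setminus\{0\}$ is smooth and that its $\CC^*$-stabilizers have order at most $w_0$.

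Choose homogeneous generators $g_j$ of $A$, and let $\lambda>0$ be the largest of the numbers $\theta(g_j)/\deg g_j$. Let $p\in\Spec A$ be general. As $s\to+\infty$, the point $s^{-\lambda}\cdot\exp(s\xi)p$ tends to a point $p_\infty\neq0$. The generators which do not vanish at $p_\infty$ are those with $\theta(g_j)=\lambda\deg g_j$. The greatest common divisor $r$ of their degrees is the order of the stabilizer of $p_\infty$, and $\lambda r\in\ZZ$. Therefore
$$\frac1{w_0}\leq\frac1r\leq\lambda\leq\frac1{w_0}.$$

So there is an element $g$ of degree $kw_0>0$ with $\theta(g)=k$. Then $\xi(\xi^{k-1}g)$ is a non-zero constant, and the action of $\CC$ moves the vertex. It follows that $\Spec A$ is smooth at the vertex too, and $A$ is a polynomial ring. Its Hilbert series shows that its weights are $\w$.

The last assertion follows from Schlessinger's theorem that isolated quotient singularities of dimension at least three are rigid~\cite{Sch}.
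\end{proof}

\subsection{Affine rulings of small degree}\label{sec-ruling}

From now on we deal with surfaces.

\begin{dfn}
An \emph{affine ruling} of a log del Pezzo surface $W$ is a pencil $W\dashrightarrow\PP^1$ whose general member $F$ is the closure of the image of a morphism $\CC\to W$ which avoids the singular points and the base points. Its \emph{degree} is $-K_W\cdot F$.
\end{dfn}

\begin{prop}\label{prop-ruling}
Let $X$ be a projective toric surface of Picard number one and let $X\dg W$, where $W$ has quotient singularities. Then $W$ has an affine ruling of degree at most $3$.
\end{prop}

\begin{proof}
Suppose first that $X=\PP^2_\w$. A general orbit of $\xi$ is an affine line which misses the vertex. It cannot lie in a $\CC^*$-orbit, so it defines a non-constant morphism $f:\CC\to W$. The curves $f(\CC)$ are the images of orbits of $\CC^*\ltimes\CC$. By Rosenlicht's theorem their closures $F$ are the general members of a pencil. Two of the curves $f(\CC)$ are equal or disjoint, so a general one avoids any given finite set.

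For $k$ large and divisible, $A_k$ generates $\cO(kH)$, and its elements restrict on the orbit to polynomials of degree at most $k/w_0$. Hence $H\cdot F\leq1/w_0$, and
$$-K_W\cdot F\leq\frac{|\w|}{w_0}\leq3.$$

In general $X=\PP^2_\w/G$, with $G$ a finite diagonal group. Let $\cW'$ be the normalization of $\cW$ in the function field of $\PP^2_\w\times B$, and let $W'$ be its central fiber. After a base change, $\cW'\to\cW$ is unramified in codimension one, by Abhyankar's lemma. By inversion of adjunction the pair $(\cW,W)$ is purely log terminal, hence so is $(\cW',W')$, and the connected surface $W'$ is normal with quotient singularities \cite[5.20, 5.50, 5.51]{KM}.

The first part now applies to $W'$. Diagonal lifts of the elements of $G$ preserve $\cA$ and multiply $\xi$ by scalars, so $G$ permutes the curves $f(\CC)$. Their images form an affine ruling of $W=W'/G$. Its degree is at most $3$, because $K_{W'}$ is the pull-back of $K_W$.
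\end{proof}

For the rest of this subsection, $W$ is a log del Pezzo surface of rank one with cyclic quotient singularities and with an affine ruling of degree at most $3$.

Let $Y\to W$ be a resolution on which the pencil becomes a morphism $Y\to\PP^1$, chosen with least Picard number. A curve on $Y$ is called \emph{exceptional} if it is contracted on $W$, and \emph{vertical} if it lies in a fiber. By the choice of $Y$, vertical exceptional curves have self-intersection at most $-2$. The surface $Y$ is obtained by blow-ups from the minimal resolution $\widetilde W$, whose exceptional divisor is a disjoint union of chains. On every intermediate surface the exceptional divisor has simple normal crossings and no cycles.

The pencil has a base point, since $\rho(W)=1$. On the other hand, a non-constant morphism $\CC\to\PP^1$ omits at most one point. So a general fiber is a smooth rational curve which meets the exceptional divisor exactly once. Hence just one exceptional curve $E$ is not vertical, and it is a section.

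Let $a(C)>0$ denote the log discrepancy over $W$ of an exceptional curve $C$. Since $K_Y$ has degree $-2$ on a fiber,
\begin{equation}\label{eq-disc}
a(E)=-K_W\cdot F-1\leq2.
\end{equation}

In each fiber, contract all the components except the one which meets $E$. This gives a morphism from $Y$ to a Hirzebruch surface $\mathbb F$ whose negative section is $E$.

\begin{lemma}\label{lemma-fibers}
There are at most two singular fibers. Each of them has exactly one non-exceptional component $D$, and it is obtained from a fiber of $\mathbb F$ as follows.
\begin{enumerate}
\item Blow up a point outside $E$. Then, one or more times, blow up a node of the fiber lying on the last curve created. Call $N$ the last curve so obtained.
\item Choose a point of $N$ which is not a node of the fiber, and blow up $n\geq0$ times over it, always on the strict transform of $N$.
\end{enumerate}
The last curve created is $D$. In particular $D=N$ if $n=0$.
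\end{lemma}

\begin{proof}
No fiber is entirely exceptional. Computing $\rho(Y)$ from $Y\to W$ and from $Y\to\PP^1$ shows that each fiber has exactly one non-exceptional component $D$. In a singular fiber, $D$ is then the only $(-1)$-curve, so it has multiplicity greater than one. Hence the component $F_0$ which meets $E$ is exceptional.

If $Y=\widetilde W$, then $E$ lies in a chain. Otherwise $E$ is the only exceptional $(-1)$-curve, and it is the first curve contracted by $Y\to\widetilde W$. In both cases $E$ meets at most two exceptional curves, so there are at most two singular fibers.

Since $D$ is the only $(-1)$-curve in its fiber, every blow-up after the first has its center on the last curve created, and $D$ comes last. Since $F_0^2\leq-2$, the second center is the node. So the sequence begins as in (1), where we take the run of nodes as long as possible. If $D=N$, or if $D$ meets $N$, the remaining blow-ups are as in (2).

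Assume that $D$ is disjoint from $N$. Then $N$ is exceptional and has three exceptional neighbors: two in the chain produced by (1), and one over the next center. They belong to three different branches of the exceptional divisor at $N$. One branch contains $E$, and the other two consist of curves of self-intersection at most $-2$.

Factor $Y\to\widetilde W$ into contractions of $(-1)$-curves. The curve $N$ cannot be contracted while it has three neighbors, and the last two branches do not change while $N$ is present. As there is no branching on $\widetilde W$, the branch containing $E$ is contracted completely before $N$ is. This gives a smooth surface $Y_1$, on which $E$ maps to a point lying on $N$ and on no other exceptional curve. Therefore
$$a(E)=a(N)\ord_E(N)+a(E;Y_1,N),$$
where the last term is the log discrepancy for the pair $(Y_1,N)$.

In the sequence $Y\to Y_1$, a blow-up on the strict transform of $N$ creates a curve of log discrepancy $1$ for this pair. Any other blow-up creates a curve of log discrepancy at least $2$. Now $E$ is created last, and it does not meet $N$, because $N\neq F_0$. Hence $a(E;Y_1,N)\geq2$ and $a(E)>2$, contrary to~\eqref{eq-disc}.
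\end{proof}

\subsection{Toric degenerations}\label{sec-toric}

\begin{thm}\label{thm-toric}
Let $X$ be a projective toric surface of Picard number one and let $X\dg W$, where $W$ has quotient singularities. Then $W\dg X'$ for some toric surface $X'$ of Picard number one.
\end{thm}

\begin{proof}
By Propositions~\ref{prop-local} and~\ref{prop-ruling}, the results of \S\ref{sec-ruling} apply to $W$. Place the singular fibers over $0$ and $\infty$. Since $E^2<0$, some section of $\mathbb F$ disjoint from $E$ passes through the first center in each singular fiber. This section, $E$ and the fibers over $0$ and $\infty$ make $\mathbb F$ a toric surface, and the blow-ups in Lemma~\ref{lemma-fibers}(1) are toric.

Let $Z$ be the surface obtained from $Y$ by contracting the vertical exceptional curves. It has irreducible fibers over $\PP^1$, and $Z\to W$ contracts only $E$. We construct a family $Z_s\to\PP^1$, $s\in\CC$, with $Z_1=Z$.

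Consider the chart $\PP^1\setminus\{\infty\}$ and toric coordinates $(u,y)$ on $\mathbb F$, with $u$ on the base and $E=\{y=\infty\}$. If the fiber over $0$ is smooth, or if $n=0$, then $Z$ is toric over this chart and we take the constant family.

Otherwise, let $m$ and $q$ be the orders of $u$ and $y$ along $N$. They are coprime, and the point chosen in Lemma~\ref{lemma-fibers}(2) is given by $y^m/u^q=c$ for some $c\neq0$. Over the chart, define
$$Z_s=\{\tau z=(\eta^m-cs^m\sigma^m)^n\}/\mu_m .$$
Here $\tau\in\CC$ and $[\eta:\sigma:z]\in\PP(1,1,mn)$, and $\mu_m$ acts on $(\tau,\eta,\sigma,z)$ with weights $(1,-q,0,-1)$. This is a flat family of normal surfaces. The functions
$$u=\tau^m,\qquad y=\tau^q\eta/\sigma$$
identify the part over $u\neq0$ with $\CC^*\times\PP^1$. The fiber over $u=0$ is irreducible, since $\gcd(q,m)=1$. For $s=1$, in the chart $\sigma=1$, this fiber is the divisor of the weighted blow-up with weight $1$ on $\eta^m-c=y^m/u^q-c$ and weight $n$ on a local equation of $N$. That divisor is $D$, so $Z_1=Z$ over the chart.

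Do the same over $\PP^1\setminus\{0\}$, and glue by the transition function of $\mathbb F$. On the total space $E$ is $\QQ$-Cartier and ample over $\PP^1\times\CC$, so the family is projective. For $s\neq0$ the substitution $y\mapsto sy$ gives $Z_s\cong Z$. For $s=0$ the equations become $\tau z=\eta^{mn}$, so $Z_0$ is a toric surface. It has Picard number two.

The number $\varepsilon=-E^2>0$ on $Z_s$ does not depend on $s$. Let $L$ be a multiple of $E+\varepsilon F$ which is Cartier on the total space, where $F$ now denotes a fiber. On every $Z_s$ the divisor $L$ is nef and big, and $E$ is the only curve on which it has degree zero. On the toric surface $Z_0$ its multiples are globally generated and have no higher cohomology. Hence, near $s=0$, the ring of sections of $L$ is finitely generated and commutes with base change. Its $\Proj$ is a flat family with general fiber $W$. The central fiber is the toric surface $X'$ obtained from $Z_0$ by contracting $E$.
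\end{proof}

\section{A Markov equation for weighted projective planes}\label{sec-markov}

Fix pairwise coprime weights $\w=(w_0,w_1,w_2)$, in any order. We call an index $i$ \emph{free} if $w_i$ divides $|\w|$.

\begin{dfn}
An \emph{$\w$-Markov triple} is a solution $m=(m_0,m_1,m_2)$ of~\eqref{eq-markov} in positive integers. For such a triple we write $r_i=w_im_i^2$ and $X_m=\PP(r_0,r_1,r_2)$.
\end{dfn}

If $i$ is free, the equation is quadratic in $m_i$ and its second root $m_i'$ satisfies
\begin{equation}\label{eq-vieta}
m_i+m_i'=\frac{|\w|}{w_i}\,m_jm_k,\qquad w_im_im_i'=r_j+r_k .
\end{equation}
So $m_i'$ is a positive integer. Replacing $m_i$ by $m_i'$ gives another $\w$-Markov triple, the \emph{mutation} of $m$ at $i$.

\begin{lemma}\label{lemma-triples}
Let $m$ be an $\w$-Markov triple.
\begin{enumerate}
\item If $m\neq(1,1,1)$, the mutation at a largest entry decreases that entry. So $m$ is obtained from $(1,1,1)$ by mutations.
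\item The numbers $r_0,r_1,r_2$ are pairwise coprime.
\item If $m_i>1$, the $i$-th vertex of $X_m$ has type $T(w_i,m_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $m_0\geq m_1\geq m_2$. Then $m_0>1$, so $0$ is free. The polynomial $Q(x)=w_0x^2-|\w|m_1m_2x+r_1+r_2$ has roots $m_0$ and $m_0'$, and
$$Q(m_1)=(w_0+w_1)m_1^2(1-m_2)+w_2m_2(m_2-m_1^2).$$
If $m_1>1$ this is negative, so $m_0'<m_1<m_0$. If $m_1=1$ it is zero, so $m_0'=1$.

(2) By~\eqref{eq-vieta}, after a mutation at $i$ the new $r_i$ divides $(r_j+r_k)^2$. So mutations preserve pairwise coprimality.

(3) By (1) and~\eqref{eq-vieta}, $m_i\equiv\pm1$ modulo $|\w|/w_i$. Together with (2) and~\eqref{eq-vieta} this gives $\gcd(m_i,m_i')=1$. The vertex is
$$\tfrac1{r_i}(r_j,r_k)=\tfrac1{w_im_i^2}(1,w_im_iq-1),\qquad qr_j\equiv m_i' \pmod{m_i},$$
and $q$ is prime to $m_i$.
\end{proof}

\begin{dfn}
A \emph{partial smoothing} of $X_m$ is a surface $W$ with a $\QQ$-Gorenstein degeneration $W\dg X_m$ which is induced from~\eqref{eq-red} at some of the vertices with $m_i>1$, and is trivial at the other vertices. We allow $W=X_m$.
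\end{dfn}

We can now state and prove the classification.

\begin{thm}\label{thm-main}
A normal surface with quotient singularities is a degeneration of $\PP^2_\w$ if and only if it is a partial smoothing of $\PP(w_0m_0^2,w_1m_1^2,w_2m_2^2)$ for some $\w$-Markov triple $m$.
\end{thm}

\begin{proof}
Let $\PP^2_\w\dg W$, and let $W\dg X'$ be the degeneration given by Theorem~\ref{thm-toric}. Apply Proposition~\ref{prop-local} to both. Each vertex of $X'$ gives rise to a germ on $W$ and then to a germ on $\PP^2_\w$. These germs may be smooth, and every singular point of $W$ and of $\PP^2_\w$ arises in this way exactly once. So the vertices of $X'$ can be numbered in such a way that the $i$-th one gives a germ isomorphic to the $i$-th vertex of $\PP^2_\w$.

If both steps are trivial at this vertex, put $m_i=1$. Otherwise exactly one step is non-trivial, because a Du Val point can only be deformed trivially in Proposition~\ref{prop-local}. The vertex of $X'$ then has type $T(w_i,m_i)$ for some $m_i>1$. The vertex of $\PP^2_\w$ has type $A_{w_i-1}$, so $i$ is free.

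In all cases the local group at the $i$-th vertex of $X'$ has order $w_im_i^2$. Since $K^2$ is constant in both families, \eqref{eq-K2} gives
$$\frac{(w_0m_0^2+w_1m_1^2+w_2m_2^2)^2}{w_0w_1w_2\,(m_0m_1m_2)^2}=\frac{|\w|^2}{w_0w_1w_2}.$$
Thus $m$ is an $\w$-Markov triple. By Lemma~\ref{lemma-triples}(2) we have $X'\cong X_m$, and $W$ is a partial smoothing of it.

For the converse, take an algebraic representative of the versal $\QQ$-Gorenstein deformation of $X_m$. Let $S_m$ be the locus where each vertex with $m_i>1$ is deformed as in~\eqref{eq-red}, with a parameter $s_i$, and the other vertices are not deformed. By \S\ref{sec-qg} it is smooth at the origin, with the $s_i$ as coordinates, and we may take it irreducible. Every partial smoothing of $X_m$ is a fiber over $S_m$. So it suffices to prove that the general fiber over $S_m$ is $\PP^2_\w$.

We use induction on $m_0+m_1+m_2$, the case $(1,1,1)$ being clear. By Lemma~\ref{lemma-triples}(1) we may assume that the statement holds for the mutation $m'=(m_0',m_1,m_2)$. Following the construction of~\cite{HP} for Markov triples, consider
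$$V_{s,s'}=\{y_1y_2=(s'y_3^{m_0}-sy_0^{m_0'})^{w_0}\}\subset\PP(m_0,r_1,r_2,m_0').$$
The equation is homogeneous by~\eqref{eq-vieta}. The Veronese subring of index $w_0m_0$ of the coordinate ring of $X_m$ is generated by
$$y_0=x_0,\qquad y_1=x_1^{w_0m_0},\qquad y_2=x_2^{w_0m_0},\qquad y_3=x_1x_2 .$$
Hence $V_{0,1}\cong X_m$. In the family $V_{s,1}$, the chart $y_0\neq0$ is~\eqref{eq-red}, and the charts $y_1\neq0$ and $y_2\neq0$ do not depend on $s$. So this family lies over $S_m$. Symmetrically, $V_{1,0}\cong X_{m'}$ and the family $V_{1,s'}$ lies over $S_{m'}$; it is locally trivial if $m_0'=1$. All the $V_{s,s'}$ with $ss'\neq0$ are isomorphic to a single surface $V$.

By induction there is a degeneration $\PP^2_\w\dg V$ over a curve in $S_{m'}$. It preserves the $A_{w_0-1}$ point of $V$. For $i=1,2$ it deforms the $i$-th vertex by~\eqref{eq-red} with $s_i\neq0$ if $m_i>1$, and trivially otherwise. By openness of versality, this degeneration is induced from the versal family of $X_m$, and its local description shows that it lies over $S_m$.

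Thus $\PP^2_\w$ is the fiber over a point of $S_m$ at which all the $s_i$ are non-zero. Near this point the family over $S_m$ is locally trivial, so by~\eqref{eq-T} all nearby fibers are isomorphic to $\PP^2_\w$. The set of such fibers is constructible, so it contains a dense open subset of $S_m$.
\end{proof}

\begin{cor}\label{cor-count}
The plane $\PP^2_\w$ has a non-trivial degeneration with quotient singularities if and only if some weight $w_i$ is a proper divisor of $w_j+w_k$. In that case:
\begin{enumerate}
\item if $i$ is the only free index, the only such degeneration is the plane with weights $(w_j+w_k)^2/w_i$, $w_j$ and $w_k$;
\item if there are at least two free indices, there are infinitely many.
\end{enumerate}
\end{cor}

\begin{proof}
The mutation of $(1,1,1)$ at a free index $i$ has $m_i=(w_j+w_k)/w_i$. With Lemma~\ref{lemma-triples}(1) this gives the criterion.

In case (1) this mutation $m$ is the only triple other than $(1,1,1)$. Then $S_m$ is a curve, so the only partial smoothings of $X_m$ are $X_m$ and $\PP^2_\w$.

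In case (2), suppose that $0$ and $1$ are free and keep $m_2=1$. By~\eqref{eq-vieta} the two mutations act linearly on $(m_0,m_1)$. Their product has determinant $1$ and trace $|\w|^2/(w_0w_1)-2>2$. So the orbit of $(1,1)$ is infinite.
\end{proof}

\begin{exam}
For $\w=(1,1,1)$ all indices are free, and Theorem~\ref{thm-main} is \cite[Corollary~1.2]{HP}. For $\w=(1,1,n)$ with $n\geq3$ we obtain the partial smoothings of $\PP(x^2,y^2,n)$ with $x^2+y^2+n=(n+2)xy$, the case treated in~\cite{MZ}. Among surfaces with quotient singularities, $\PP(2,5,9)$ has the single non-trivial degeneration $\PP(98,5,9)$, and $\PP(3,4,7)$ has none.
\end{exam}

\begin{exam}
For $\w=(2,3,5)$ the weights $2$ and $5$ are free, and~\eqref{eq-markov} reads $2x^2+3+5z^2=10xz$. Its solutions are $(x,z)=(1,1),(4,1),(4,7),(31,7),\dots$, which give
$$\PP(2,3,5),\quad\PP(32,3,5),\quad\PP(32,3,245),\quad\PP(1922,3,245),\quad\dots$$
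The last two planes shown have the common partial smoothing
$$\{y_1y_2=(y_3^4-y_0^{31})^2\}\subset\PP(4,3,245,31).$$
It has $K^2=10/3$ and singular points of orders $2$, $3$ and $245$. By~\eqref{eq-K2} it is a degeneration of $\PP(2,3,5)$ which is not toric.
\end{exam}

\begin{exam}
Let $m$ be an $\w$-Markov triple, and put $M=m_0m_1m_2$ and $\bar\w=w_0w_1w_2$. Under $\PP^2_\w\dg X_m$, curves of degree $d$ specialize to curves of degree $dM$. Equation~\eqref{eq-markov} says precisely that their virtual genus
$$g_{d,\w}=\frac{d(d-|\w|)}{2\bar\w}+1,$$
as defined in~\cite{CMO}, does not change. If $\bar\w M$ divides $d$, a general curve of degree $dM$ on $X_m$ is smooth and misses the vertices. It is a limit of smooth curves of degree $d$ on $\PP^2_\w$, since $H^2(X_m,\cO)=H^1(X_m,\cO(dM))=0$. For instance, the smooth curves of degree $480$ on $\PP(32,3,5)$ which miss the vertices are limits of curves of degree $120$ on $\PP(2,3,5)$. Both have genus $221$.
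\end{exam}

\end{document}
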